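# Projected Deflators via Optional Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kardaras and Ruf showed that, for a continuous asset price, the local martingale factor of a projected local martingale deflator is a deflator in the smaller filtration. We prove this theorem using only optional sampling and Fatou's lemma, with no stochastic integration. Combined with the Doob–Meyer decomposition, the same idea extends the theorem to nonnegative prices with jumps. We also give a short construction, free of excursion theory, of their Brownian stopping times that have a prescribed law and are independent of the Lévy transformation.

**JEL Classification** G13 · G14

## 1 Introduction

Let $\mathbb F\subseteq\mathbb G$ be two filtrations and $S$ a continuous $\mathbb F$-adapted price process. Suppose that $Y$ is a $\mathbb G$-local martingale deflator, so that $Y>0$ and both $Y$ and $YS$ are $\mathbb G$-local martingales. The optional projection ${}^oY$ on $\mathbb F$ is a supermartingale, but it need not be a local martingale. Its multiplicative decomposition ${}^oY=L(1-K)$ separates a local martingale $L$ from a nondecreasing process $K$, which records the lost mass. The main theorem of Kardaras and Ruf [7, Theorem 3.1] states that $L$ is an $\mathbb F$-local martingale deflator.

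The proof in [7], which is the only one we know of, has several layers. The structural characterisation of viable markets is used to compare wealth processes in the two filtrations and to obtain a numéraire. A change of measure then turns $S$ into a local martingale. Finally, the Kunita–Watanabe decomposition of $L$ is tested against increasingly leveraged stochastic exponentials by means of Yor's formula.

The proof in Sect. 3.1 needs none of these tools. Until the price has moved by $\varepsilon$, capital $\varepsilon$ suffices to hold one share, long or short. Deflating these two positions bounds the expected increment of $LS$, from both sides, by a multiple of $\varepsilon$ times the increment of $K$. The increments of $K$ add up to at most one, whatever $\varepsilon$ is, and the theorem follows. Sect. 3.2 collects by-products, including an extension to prices with jumps.

A second theorem of [7], Theorem 6.1 there, underlies its general class of markets that lose completeness under filtration shrinkage. It provides Brownian stopping times of arbitrary law that are independent of the Lévy transformation. In Sect. 4, which can be read separately, we reprove it. The reflection principle takes the place of the excursion point process, and one explicit formula takes the place of an induction.

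The use of high leverage to exclude a drift is already present in [7, Proposition 3.3], and sampling a continuous path at its successive $\varepsilon$-moves is a standard device. Deflators for buy-and-hold trading are studied by Kardaras and Platen [6]. Imkeller and Perkowski [4] obtain a result close to [7, Proposition 3.3] for predictable prices, phrased in terms of dominating measures. For the loss of the local martingale property under projection, see Föllmer and Protter [3], Larsson [8], and Biagini et al. [1]. Schwab [10] treats completeness under restricted information in finite models.

## 2 Notation and Classical Facts

We work on a probability space with right-continuous filtrations $\mathbb F\subseteq\mathbb G$. Local martingales are càdlàg and have integrable initial values. We write $X^\tau$ for the process $X$ stopped at $\tau$. An inequality containing $\pm$ is asserted for both signs.

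The price $S$ is real-valued and $\mathbb F$-adapted. Except in Proposition 3.4, it is continuous. For $\mathbb H\in\{\mathbb F,\mathbb G\}$, an **$\mathbb H$-local martingale deflator** is a strictly positive $\mathbb H$-local martingale whose product with $S$ is an $\mathbb H$-local martingale.

The $\mathbb F$-optional projection of a nonnegative process $Y$ satisfies, by definition,

$$
\mathbb E[Y_\tau\,\xi]=\mathbb E[{}^oY_\tau\,\xi] \tag{2.1}
$$

for every bounded $\mathbb F$-stopping time $\tau$ and every $\mathcal F_\tau$-measurable $\xi\ge0$.

Besides the optional sampling theorem, we use two textbook facts; see Revuz and Yor [9, Chapters II and IV].

- **(a)** A nonnegative local martingale is a supermartingale, and it stays at zero once it gets there.
- **(b)** An adapted càdlàg process $N$ is a martingale if, for every bounded stopping time $\rho$, the variable $N_\rho$ is integrable and $\mathbb E[N_\rho]=\mathbb E[N_0]$.

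## 3 Projected Deflators

### 3.1 The main theorem

The following is [7, Theorem 3.1], except that $K$ is not required to be predictable.

**Theorem 3.1.** *Let $Y$ be a $\mathbb G$-local martingale deflator for $S$. Write ${}^oY=L(1-K)$, where $L$ is an $\mathbb F$-local martingale and $K$ is a nondecreasing, right-continuous, $\mathbb F$-adapted, $[0,1)$-valued process with $K_0=0$. Then $L$ is an $\mathbb F$-local martingale deflator for $S$.*

We first deflate the long and the short position.

**Lemma 3.2.** *Let $Y$ be a $\mathbb G$-local martingale deflator, and let $\sigma\le\tau$ be bounded $\mathbb G$-stopping times. If $S_\sigma$ is bounded and $|S_t-S_\sigma|\le\varepsilon$ for $\sigma\le t\le\tau$, then*

$$
\mathbb E\big[Y_\tau\big(\varepsilon\pm(S_\tau-S_\sigma)\big)\,\big|\,\mathcal G_\sigma\big]\le\varepsilon Y_\sigma. \tag{3.1}
$$

*Proof.* Let $(T_m)$ localise both $Y$ and $YS$. On the event $\{\sigma\le T_m\}$, optional sampling gives

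$$
\mathbb E\big[Y_{\tau\wedge T_m}\big(\varepsilon\pm(S_{\tau\wedge T_m}-S_\sigma)\big)\,\big|\,\mathcal G_\sigma\big]=\varepsilon Y_\sigma .
$$

The integrand is nonnegative on this event, so Fatou's lemma applies as $m\to\infty$. ∎

*Proof of Theorem 3.1.* For each $t$, we have $L_t=\mathbb E[Y_t\,|\,\mathcal F_t]/(1-K_t)>0$ almost surely. Thus $L$ is strictly positive by (a). Since $\mathbb E[L_0|S_0|]=\mathbb E[Y_0|S_0|]<\infty$, the processes $YS_0$ and $LS_0$ are local martingales in their respective filtrations. We may therefore assume that $S_0=0$.

Let $(\lambda_n)$ be an $\mathbb F$-localising sequence for $L$, and set

$$
\rho_n:=n\wedge\lambda_n\wedge\inf\{t\ge0:\ |S_t|\ge n\ \text{ or }\ K_t\ge1-1/n\}.
$$

These $\mathbb F$-stopping times increase to infinity. By (b), it suffices to prove that $\mathbb E[L_\rho S_\rho]=0$ for every $n$ and every $\mathbb F$-stopping time $\rho\le\rho_n$. Fix $n$, $\rho$ and $\varepsilon>0$, and define

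$$
\tau_0:=0,\qquad \tau_{k+1}:=\rho\wedge\inf\{t\ge\tau_k:\ |S_t-S_{\tau_k}|\ge\varepsilon\}.
$$

By continuity, $S$ stays within $\varepsilon$ of $S_{\tau_k}$ on $[\tau_k,\tau_{k+1}]$, and on each path $\tau_k=\rho$ for all large $k$.

Consider one step, from $\sigma=\tau_k$ to $\tau=\tau_{k+1}$, and put

$$
\Delta:=S_\tau-S_\sigma\in[-\varepsilon,\varepsilon],\qquad R:=\frac{1-K_\tau}{1-K_\sigma}\in(0,1].
$$

Divide (3.1) by $1-K_\sigma$, take expectations, and use (2.1) to replace $Y$ by $L(1-K)$. This gives $\mathbb E[L_\tau R(\varepsilon\pm\Delta)]\le\varepsilon\,\mathbb E[L_\sigma]$. As $L^\rho$ is a martingale and $R(\varepsilon\pm\Delta)$ is bounded and $\mathcal F_\tau$-measurable, the inequality reads

$$
\mathbb E[L_\rho R(\varepsilon\pm\Delta)]\le\varepsilon\,\mathbb E[L_\rho].
$$

Adding $\mathbb E[L_\rho(1-R)(\varepsilon\pm\Delta)]-\varepsilon\,\mathbb E[L_\rho]$ to both sides, we obtain

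$$
\pm\,\mathbb E[L_\rho\Delta]\le\mathbb E[L_\rho(1-R)(\varepsilon\pm\Delta)]\le2\varepsilon\,\mathbb E[L_\rho(1-R)].
$$

Moreover, $1-R\le n(K_\tau-K_\sigma)$. Indeed, $1-K_\sigma>1/n$ if $\sigma<\rho$, and both sides vanish if $\sigma=\rho$. Hence

$$
\big|\mathbb E[L_\rho(S_{\tau_{k+1}}-S_{\tau_k})]\big|\le2n\varepsilon\,\mathbb E[L_\rho(K_{\tau_{k+1}}-K_{\tau_k})].
$$

Sum over $k$. Both sides telescope, and $K\le1$. Since $|S|\le n$ on $[0,\rho]$, dominated convergence yields

$$
\big|\mathbb E[L_\rho S_\rho]\big|\le2n\varepsilon\,\mathbb E[L_\rho].
$$

Letting $\varepsilon\downarrow0$ finishes the proof. ∎

### 3.2 Ramifications

**Remark 3.3.** The proof does not assume that $S$ is a semimartingale. It covers several assets, by treating one coordinate at a time.

Apart from positivity and integrability at time zero, the deflator property of $Y$ enters only through (3.1). That inequality also holds if $Y$ merely turns all nonnegative $\mathbb G$-wealth processes into supermartingales, because $\varepsilon\pm(S^\tau-S^\sigma)$ is such a wealth process. Theorem 3.1 therefore holds for supermartingale deflators with $Y_0S_0$ integrable. The case $\mathbb F=\mathbb G$ recovers [7, Proposition 3.3].

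The same two positions can be used when the price jumps, at the cost of some stochastic calculus. The next result goes beyond [7] and is not used elsewhere in this paper.

We call the predictable finite variation part of a special semimartingale its *drift*. By the Doob–Meyer theorem, a supermartingale is special and has nonincreasing drift. We also use the rule $\mathrm d(DU)=D\,\mathrm dU+U_-\,\mathrm dD$, valid for a semimartingale $U$ and a predictable càdlàg process $D$ of finite variation; see Jacod and Shiryaev [5, Proposition I.4.49].

**Proposition 3.4.** *Theorem 3.1 remains true for a nonnegative càdlàg price $S$, provided that $K$ is $\mathbb F$-predictable.*

*Proof.* Positivity of $L$ follows as before. Put $Z:={}^oY$ and $D:=1-K$. By (a) and (2.1), $Z$ and $ZS$ are $\mathbb F$-supermartingales. The process $1/D$ is predictable, nondecreasing and locally bounded, so $LS=ZS/D$ is special. We must show that its drift $C$ vanishes. The product rule shows that $Z$ and $ZS$ have the drifts

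$$
-\int_0^\cdot L_-\,\mathrm dK\qquad\text{and}\qquad\int_0^\cdot D\,\mathrm dC-\int_0^\cdot L_-S_-\,\mathrm dK. \tag{3.2}
$$

Fix $\varepsilon>0$, and let $\tau_0:=0$ and $\tau_{k+1}:=\inf\{t>\tau_k:|S_t-S_{\tau_k}|>\varepsilon\}$. These times increase to infinity. For $\sigma=\tau_k$ and $\tau=\tau_{k+1}$, set $X:=\varepsilon\pm(S^\tau-S^\sigma)$. Then

$$
Y^\tau X=\varepsilon Y^\tau\pm\int_0^\cdot\mathbf 1_{(\sigma,\tau]}\big(\mathrm d(YS)-S_\sigma\,\mathrm dY\big) \tag{3.3}
$$

is a $\mathbb G$-local martingale. It is nonnegative before $\tau$ and constant from $\tau$ onwards. On $[0,t]$, it is therefore bounded below by $-Y_{\tau\wedge t}(S_{\tau\wedge t}+S_{\sigma\wedge t})$. This variable is integrable, by optional sampling for the supermartingales $Y$ and $YS$. By Fatou's lemma, $Y^\tau X$ is a $\mathbb G$-supermartingale.

For $s\le t$ and $A\in\mathcal F_s$, we have $A\cap\{\tau>s\}\in\mathcal F_{\tau\wedge s}$. Applying (2.1) at $\tau\wedge s$ and $\tau\wedge t$ thus shows that $Z^\tau X$ is an $\mathbb F$-supermartingale. Identity (3.3) also holds with $Z$ in place of $Y$. Together with (3.2), this gives

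$$
\pm D\,\mathrm dC-L_-X_-\,\mathrm dK\le0\qquad\text{on }(\sigma,\tau].
$$

On this interval, $X_-\le2\varepsilon$. Letting $k$ vary, we get $\pm D\,\mathrm dC\le2\varepsilon L_-\,\mathrm dK$ on $(0,\infty)$. Since $D>0$ and $\varepsilon$ is arbitrary, $C=0$. ∎

## 4 Stopping Times Independent of the Lévy Transformation

### 4.1 The statement

Let $W$ be a standard Brownian motion, and let $\mathbb F^W$ be its right-continuous natural filtration. The Lévy transformation of $W$ is $B:=\int_0^\cdot\operatorname{sign}(W_u)\,\mathrm dW_u$. By Tanaka's formula, $B=|W|-\Lambda$, where the local time $\Lambda$ at zero is a functional of $|W|$. Hence $\mathcal F^B_\infty\subseteq\sigma(|W|)$ up to null sets. The following is [7, Theorem 6.1].

**Theorem 4.1.** *For every probability law $\mu$ on $(0,\infty]$, there is an $\mathbb F^W$-stopping time with law $\mu$ that is independent of $|W|$, and hence of $\mathcal F^B_\infty$.*

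We keep the plan of [7], which is to turn signs of $W$ into uniform variables that become known at times decreasing to zero. The symmetry of these signs given $|W|$ is classical; see Blumenthal [2]. We derive what we need from two facts in [9, Chapter III]:

- *The zero-one law.* The $\sigma$-algebra $\mathcal F^W_0$ is trivial.
- *The reflection principle.* Changing the sign of $W$ after a finite stopping time at which $W$ vanishes preserves its law.

### 4.2 Proof of Theorem 4.1

Set $t_0:=\infty$ and $t_n:=2^{-n}$ for $n\ge1$.

**Lemma 4.2.** *There is a sequence $(U_n)_{n\ge1}$ of independent standard uniform variables, independent of $|W|$, such that $U_n$ is $\mathcal F^W_{t_n}$-measurable for each $n$.*

*Proof.* For $k\ge1$, let $E_k$ be the event that $W$ has a zero in $(t_{k+1},t_k)$, and let $\eta_k$ be the indicator of $\{W_{t_{k+1}}W_{t_k}<0\}$. By scaling, $p:=\mathbb P[E_k]>0$ does not depend on $k$.

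For $j=(n,i)\in\mathbb N^2$, put $N_j:=\{2^n3^i5^l:l\in\mathbb N\}$. These sets are infinite and disjoint. The event that $E_k$ occurs for infinitely many $k\in N_j$ lies in $\mathcal F_0^W$ and has probability at least $p$, so it has probability one. Let $\kappa_j$ be the least $k\in N_j$ for which $E_k$ occurs, and set $c_j:=\eta_{\kappa_j}$, with $c_j:=0$ if there is no such $k$. Then $\kappa_j$ is a function of $|W|$. Also, $c_j$ is $\mathcal F^W_{t_n}$-measurable, because all elements of $N_j$ exceed $n$.

Fix $j$ and $k\in N_j$, and reflect $W$ at its first zero after $t_{k+1}$. This preserves the law of $W$ and leaves $|W|$ unchanged. Almost surely on $\{\kappa_j=k\}$, that zero lies in $(t_{k+1},t_k)$, so the reflection flips $\eta_k$ and no other $\eta_l$. It therefore flips $c_j$ and no other $c_{j'}$. Consequently,

$$
\mathbb P[A\cap\{\kappa_j=k,\ c_j=1\}]=\mathbb P[A\cap\{\kappa_j=k,\ c_j=0\}]
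$$

for every $A\in\sigma(|W|,\ c_{j'}:j'\ne j)$. Summing over $k$ shows that $c_j$ is a fair coin independent of this $\sigma$-algebra. Thus the $c_j$ are independent fair coins, jointly independent of $|W|$, and we may take $U_n:=\sum_{i\ge1}2^{-i}c_{(n,i)}$. ∎

*Proof of Theorem 4.1.* The function $g(t):=\mu((t,\infty])$ is nonincreasing and right-continuous, with $g(0)=1$. For $t>0$, define

$$
A_t:=\bigcap_{n\ge1:\ t_n<t}\big\{U_n\,g(t_n)<g(t\wedge t_{n-1})\big\}\in\mathcal F^W_t .
$$

These events decrease in $t$. If $g(t)>0$ and $t_m<t\le t_{m-1}$, independence gives the telescoping product

$$
\mathbb P[A_t]=\frac{g(t)}{g(t_m)}\prod_{n>m}\frac{g(t_{n-1})}{g(t_n)}=g(t).
$$

If $g(t)=0$, then $A_t$ is empty, so $\mathbb P[A_t]=g(t)$ again.

Now let $\tau:=\sup\{t>0:A_t\text{ occurs}\}$, with $\sup\emptyset:=0$. For $t\ge0$, we have $\{\tau>t\}=\bigcup_{s>t}A_s$. This event lies in $\mathcal F^W_t$ by right-continuity of the filtration, and it has probability $g(t)$ by right-continuity of $g$. Hence $\tau$ is a stopping time with law $\mu$. As a function of $(U_n)_{n\ge1}$, it is independent of $|W|$. ∎
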